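\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BP}{\mathsf{BP}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Batched Pandora's Box and Adaptive ProbeMax\\ Are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weitzman's index rule solves the Pandora's Box problem when boxes are opened one at a time and there is no limit on their number. We show that dropping either assumption makes optimal search PSPACE-complete. Our main theorem concerns adaptive ProbeMax, in which a policy opens a prescribed number of independent boxes and keeps the best reward. This problem is PSPACE-complete even when each box has a single nonzero value. To our knowledge, not even NP-hardness was known, and the result answers a question of Fu, Li, and Xu. We deduce that the Batched Pandora's Box problem of Dughmi, Kalayci, Livanos, and Prasad is PSPACE-complete for every batch capacity $k\geq2$. In neither problem do optimal policies have polynomial-size circuits, unless all of PSPACE does.

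We also study approximation. Adaptive ProbeMax has no FPTAS unless $\mathsf P=\mathsf{NP}$, and the best ratio for fixed batch capacity $k$ is $\Theta(k)$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$. In both problems, a policy that revises its plan $O(\log(1/\eps))$ times obtains a $1-\eps$ fraction of the optimum.
\end{abstract}

\section{Introduction}

Weitzman \cite{W} showed that sequential search among independent options has a simple solution. One computes an index for each option, inspects in decreasing order of index, and stops when the best reward found exceeds every remaining index. Applications often depart from this model in one of two ways. The number of inspections may be capped, as with interview slots or calls to a language model. Inspections may also run in parallel and share an overhead cost.

The first departure leads to \emph{adaptive ProbeMax}: open $N$ of $n$ independent boxes, one at a time, so as to maximize the expected best reward. This basic stochastic probing problem has a $(1-1/e)$-approximation \cite{AN}, a PTAS \cite{FLX}, and an EPTAS \cite{SS}. These algorithms came without a hardness result. Fu, Li, and Xu \cite{FLX} point out that it is unknown whether finding an optimal policy is intractable at all. Segev and Singla \cite{SS} record the belief that it is \#P-hard or even PSPACE-hard.

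The second departure leads to the \emph{Batched Pandora's Box} problem of Dughmi, Kalayci, Livanos, and Prasad \cite{DKLP}, where up to $k$ boxes are opened together for one setup cost. They prove NP-hardness for every fixed $k\geq3$. Their hard instances have a common prize, so an optimal policy is just a list of batches and the decision problem on those instances lies in NP. This leaves open both the case $k=2$ and the difficulty caused by adaptivity itself.

We determine the complexity of both problems. Although the boxes are independent and only one reward is kept, optimal search is as hard as evaluating quantified Boolean formulas.

\subsection{Our Contributions}

\paragraph{How hard is optimal search under a budget or in batches?}
Adaptive ProbeMax is PSPACE-complete, even when box $i$ holds $v_i$ with probability $p_i$ and zero otherwise (Theorem~\ref{thm:probemax}). For such boxes the non-adaptive problem is solved exactly by a greedy algorithm \cite{CS}, so the hardness is due entirely to adaptivity. Batched Pandora's Box is PSPACE-complete on the same kind of boxes for every fixed $k\geq2$, and on three-point distributions for $k=\infty$ (Theorem~\ref{thm:bp}). Since $k=1$ is Weitzman's problem, this classifies every capacity.

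The reduction runs the Bellman equation in the direction opposite to the usual one. We prescribe the success probabilities and the value function at time zero, and then solve for the prizes.

\paragraph{How simple can a good policy be?}
Optimal policies have no polynomial-size circuits unless $\PSPACE\subseteq\mathsf{P/poly}$ (Corollary~\ref{cor:policy}). This excludes any short rule made of indices, thresholds, or orders, however long it takes to find the rule. Near-optimal policies are much simpler. In both problems, a policy that follows a fixed list and replaces it at most $r$ times loses only a $3\cdot2^{-r/2}$ fraction of the optimum (Theorem~\ref{thm:revisions}). Our PSPACE-hard instances have exponentially small gaps. This theorem shows that the gaps cannot be made inverse polynomial, unless PSPACE lies in nondeterministic quasi-polynomial time.

\paragraph{Which approximations are possible under the original costs?}
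ProbeMax has no FPTAS unless $\mathsf P=\mathsf{NP}$, even when all boxes but one may be opened (Theorem~\ref{thm:fptas}). For Batched Pandora's Box with fixed capacity $k$, a $2(k+1)$-approximation is computable in polynomial time, while for large $k$ a $k/13$-approximation would imply $\mathsf{NP}\subseteq\mathsf{BPP}$ (Theorem~\ref{thm:fixedk}).

\subsection{Related Work}

\paragraph{Budgets and batches.}
Non-adaptive ProbeMax is NP-hard for general distributions \cite{Chen}. Besides their fixed-capacity hardness, Dughmi et al.\ \cite{DKLP} rule out multiplicative approximation when $k$ is part of the input, and give bicriteria algorithms that discount the costs. ProbeMax is also the case of Pandora's problem with deadlines \cite{BEFF,QZZZ} in which costs are zero and deadlines are equal, so that problem inherits our PSPACE-hardness.

\paragraph{Hardness of stochastic search.}
Pandora's problem with nonobligatory inspection is NP-complete \cite{FLL}, optimal ordering for stopping is NP-hard \cite{ASZ}, and the optimal prophet secretary policy is \#P-hard to compute \cite{TY}. PSPACE-hardness is known for variants of stochastic knapsack \cite{DGV} and for online stochastic matching \cite{PPSW}. The token game from which we reduce encodes literals as consumable resources, as Papadimitriou, Pollner, Saberi, and Wajc do \cite{PPSW}. In matching, the input specifies when a resource can be used. In ProbeMax every box is available at every step, and our main task is to enforce a schedule through the distributions alone.

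\paragraph{Limited adaptivity.}
Fixed menus of batches obtain half of the optimum \cite{DKLP}, by the random-path argument of \cite{GNS,BSZ}. Our proof of Theorem~\ref{thm:revisions} borrows from that argument the idea of steering a policy with independent samples. The block-adaptive policies of \cite{FLX,SS} and the semi-adaptive knapsack policies of \cite{BT} are related ways of limiting adaptivity.

\section{Preliminaries}

There are $n$ boxes with independent nonnegative rewards $V_1,\dots,V_n$. Each distribution is an explicit list of rational values and probabilities, written in binary. A \emph{high-or-zero} box \emph{succeeds} and yields its prize with some probability, and otherwise \emph{fails} and yields zero. The \emph{incumbent} is the best reward seen so far, initially zero.

\begin{definition}[Adaptive ProbeMax]
Given a budget $N\leq n$, a policy makes $N$ \emph{probes}. Each probe opens a new box, chosen in light of the earlier rewards. The utility is the expected final incumbent.
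\end{definition}

\begin{definition}[Batched Pandora's Box, $\BP(T,k)$ \cite{DKLP}]
Box $i$ has cost $c_i\geq0$. At each step a policy either stops or opens a nonempty set $B$ of at most $k$ unopened boxes, pays $K(B)=T+\sum_{i\in B}c_i$, and sees all their rewards. The utility is the expected final incumbent minus the expected total payment.
\end{definition}

This is the non-reusable model of \cite{DKLP}. We write $X_B=\max_{i\in B}V_i$, and $\OPT$ for the optimal utility. In statements about both problems, a probe is a free batch of size one. Allowing a ProbeMax policy to stop early does not change $\OPT$. Randomization does not increase $\OPT$ either, and policies are deterministic unless stated otherwise.

\paragraph{Continuation values.}
Let $W(U,m)$ be the optimal utility from the state with unopened set $U$ and incumbent $m$, ignoring past payments. Then
\begin{equation}\label{eq:W}
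W(U,m)=\max_\pi\ \E[\max\{m,M_\pi\}-C_\pi],
\end{equation}
where $\pi$ ranges over the finitely many decision trees feasible from $U$, and $M_\pi$ and $C_\pi$ are the best reward and the total payment of $\pi$. Thus $W(U,\cdot)$ is nondecreasing, convex, and $1$-Lipschitz. Also $W(U,m)\geq m$ and $W(U,0)\leq\OPT$.

The \emph{surplus} of a batch is $\E[X_B]-K(B)$, and the batch is \emph{overpriced} if its surplus is negative. As observed in \cite{DKLP}, opening an overpriced batch is never optimal: it yields at most $W(U\setminus B,m)+\E[X_B]-K(B)<W(U,m)$.

\paragraph{Computational considerations.}
The decision problem asks whether $\OPT\geq\Theta$ for a given rational $\Theta$. It lies in PSPACE for both models. Indeed, the Bellman recursion for $W$ has depth at most $n$, and all its values are multiples of $1/D$, where $D$ is the product of the denominators in the input. An approximation algorithm must return a policy that can be executed in polynomial time.

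\section{Structural Observations}

\subsection{Building an Instance from Its Value Function}\label{sec:forward}

Fix a budget $N$ and a finite set $\B$ of \emph{types}. Each type $b$ has a rational success probability $p_b\in(0,1)$ and a rational \emph{initial potential} $y_0(b)$, and the initial potentials are distinct. We look for potentials $y_t(b)$, for $1\leq t\leq N$, that satisfy
\begin{equation}\label{eq:bellman}
y_{t-1}(m)=\Phi_t(y_t(m))\quad\text{for all }m\in\B,
\qquad
\Phi_t(y)=2\Bigl(y+1-\max_{b\in\B}p_b\,(y-y_t(b))^+\Bigr).
\end{equation}
Up to an affine change of variables, this is the Bellman equation of ProbeMax with unlimited copies of every type. Each $\Phi_t$ is concave and strictly increasing.

\begin{lemma}[Forward Construction]\label{lem:forward}
System \eqref{eq:bellman} has a unique solution. Every $y_t$ orders the types as $y_0$ does, and the solution is computable in time polynomial in $N$ and the length of the data.
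\end{lemma}

\begin{proof}
Since $\Phi_t$ is strictly increasing, any solution preserves the order. It therefore has $y_t(m)$ equal to a root $y$ of
\begin{equation}\label{eq:triangular}
2\Bigl(y+1-\max_{b:\,y_0(b)<y_0(m)}p_b\,(y-y_t(b))^+\Bigr)=y_{t-1}(m),
\end{equation}
where an empty maximum is zero. The left side is an increasing piecewise linear bijection of $\mathbb R$. Processing the types in increasing order of $y_0$ thus determines $y_t$ from $y_{t-1}$. If $m'$ immediately precedes $m$, the left side at $y=y_t(m')$ equals $y_{t-1}(m')<y_{t-1}(m)$. Hence $y_t(m')<y_t(m)$, and the numbers so defined do solve \eqref{eq:bellman}.

Each $y_t(m)$ is an affine function of $y_{t-1}(m)$ and at most one earlier $y_t(b)$, with coefficients depending only on $p_b$. A chain of such dependencies has length at most $N+|\B|$. If $D$ is a common denominator of all the coefficients and initial potentials, then $D^{N+|\B|+1}y_t(m)$ is an integer of polynomial length.
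\end{proof}

Let $m_0$ be the type of largest potential. A box of type $b$ is a high-or-zero box with success probability $p_b$ and prize
\[
v_b=y_N(m_0)-y_N(b)\geq0.
\]
Type $b$ is \emph{above} type $m$ if it has a larger prize, or equivalently a smaller potential. The \emph{level} of a search is the type whose prize equals the incumbent. It starts at $m_0$ and never goes down. The search is \emph{at $(t,m)$} if its level is $m$ just before probe $t$. The \emph{gain} of $b$ at $(t,m)$ is
\[
p_b\,(y_t(m)-y_t(b))^+,
\]
and $b$ is \emph{tight} at $(t,m)$ if no type has a larger gain. The next lemma is the usual verification argument of dynamic programming.

\begin{lemma}[Tight Policies]\label{lem:tight}
Let $\Theta=y_N(m_0)+2-2^{-N}(y_0(m_0)+2)$. Whatever the number of boxes of each type, every policy has utility at most $\Theta$. Equality holds if and only if, with probability one, every probe opens a tight type.
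\end{lemma}

\begin{proof}
Let $m_t$ be the level after probe $t$. Given the earlier history, the expectation of $y_t(m_t)$ is $y_t(m_{t-1})$ minus the gain of the opened type. By \eqref{eq:bellman} this is at least $y_{t-1}(m_{t-1})/2-1$, with equality exactly for tight types. So $2^t(y_t(m_t)+2)$ is a submartingale, and it is a martingale exactly when all probes are tight. The utility is $y_N(m_0)-\E[y_N(m_N)]$.
\end{proof}

As the remaining budget shrinks, preferences can only shift toward lower prizes.

\begin{lemma}[Monotone Preferences]\label{lem:monotone}
Let $b$ be above $o$, and let $o$ be above $m$. If $o$ has a strictly larger gain than $b$ at $(t,m)$ for some $t\geq0$, then the same holds at $(t',m)$ for all $t'\geq t$.
\end{lemma}

\begin{proof}
Comparing two chords of the concave function $\Phi_{t+1}$ gives
\[
\frac{y_t(m)-y_t(o)}{y_{t+1}(m)-y_{t+1}(o)}\leq
\frac{y_t(m)-y_t(b)}{y_{t+1}(m)-y_{t+1}(b)}.
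\]
Hence the ratio of the gain of $o$ to the gain of $b$ is nondecreasing in $t$.
\end{proof}

\subsection{Near-Optimal Policies Rarely Change Plans}

A \emph{plan} is a list of disjoint batches $B_1,B_2,\dots$ with thresholds $\theta_1,\theta_2,\dots$. Executing it means opening the batches in order. The search stops if the list ends, and the plan is \emph{interrupted} as soon as $X_{B_j}\geq\theta_j$. A \emph{$0$-revision policy} executes one plan and stops. An \emph{$r$-revision policy} executes a plan and, if interrupted at $B_j$, continues with an $(r-1)$-revision policy that depends only on $j$ and $X_{B_j}$.

\begin{theorem}[Few Revisions Suffice]\label{thm:revisions}
For every instance of ProbeMax or $\BP(T,k)$ and every $r\geq2$, some $r$-revision policy has utility at least $(1-3\cdot2^{-r/2})\,\OPT$.
\end{theorem}

The proof is in Appendix~\ref{app:revisions}. With $L$ distinct reward values, such a policy consists of at most $(nL+1)^r$ plans. Its utility can be computed in time polynomial in this number and the input length $|I|$, by propagating the distribution of the incumbent. So distinguishing $\OPT\geq\Theta$ from $\OPT<(1-\eps)\Theta$ takes nondeterministic time $|I|^{O(\log(2/\eps))}$, which is quasi-polynomial when $\eps$ is inverse polynomial.

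\section{Hardness Results}

\begin{theorem}[Adaptive ProbeMax]\label{thm:probemax}
Deciding whether $\OPT\geq\Theta$ in adaptive ProbeMax is PSPACE-complete, even when every box is high-or-zero.
\end{theorem}

\paragraph{Token game.}
We reduce from a game with tokens $1,\dots,\ell$ and rounds $1,\dots,r$. Round $s$ has nonempty \emph{requests} $R_{s,1},\dots,R_{s,g}\subseteq[\ell]$. In each round an adversary names one request, and the player must spend a previously unspent token from it. The player wins if she completes every round.

Deciding whether she has a winning strategy is PSPACE-hard. Take a quantified Boolean formula in prenex conjunctive normal form \cite{SM}, and create one token per literal. Spending a literal sets it to false. There is one round per variable, in quantifier order. An existential variable $x$ has the single request $\{x,\bar x\}$, and a universal variable has the two requests $\{x\}$ and $\{\bar x\}$. In one last round the requests are the clauses. The player wins exactly when the formula is true. Repeating requests gives every round the same number $g$.

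\paragraph{Anchors and timers.}
We use the construction of Section~\ref{sec:forward}. Token $i$ becomes a type $A_i$ with a single box, and all other types are plentiful. By Lemma~\ref{lem:tight}, the question is whether a policy can always open a tight type without needing some $A_i$ twice.

The types $A_i$ belong to a family of \emph{anchors}, whose potentials are constant. All other types are \emph{timers}. The potential of a timer starts very small and at least doubles at each step. When it crosses a narrow window, its position in the window makes one prescribed anchor the only tight type. Staying at the level of a timer thus forces the policy to spend a prescribed token at a prescribed time.

\paragraph{Hubs and answers.}
Round $s$ starts at the level of a timer called its \emph{hub}. On the $a$-th attempt to leave the hub, the tight types are timers called \emph{answers}, one for each token of $R_{s,a}$. The number of failed attempts therefore selects the request, and the policy's choice among tied answers selects the token. A search that falls behind schedule prefers an extra answer that requires no token. Section~\ref{sec:proof-probemax} gives the details.

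\paragraph{Batches.}
A probe budget can be imposed in the batched model by making a batch worth its cost only when it includes some of a limited supply of additional boxes.

\begin{theorem}[Batched Pandora's Box]\label{thm:bp}
For every fixed finite $k\geq2$, deciding whether $\OPT\geq\Theta$ in $\BP(T,k)$ is PSPACE-complete, even when every box is high-or-zero. For $k=\infty$ it is PSPACE-complete, even when every support has size at most three.
\end{theorem}

The hardness extends from the optimal value to the optimal policy, viewed as a map from histories to actions.

\begin{corollary}[No Succinct Optimal Rule]\label{cor:policy}
Consider any one of the instance classes in Theorems~\ref{thm:probemax} and~\ref{thm:bp}. If a polynomial-time algorithm executes an optimal policy on every instance, then $\mathsf P=\PSPACE$. If every instance has an optimal policy computed by a circuit of polynomial size, then $\PSPACE\subseteq\mathsf{P/poly}$.
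\end{corollary}

\section{Approximation Results}

Theorem~\ref{thm:probemax} does not exclude an FPTAS, because its gap is exponentially small. A separate reduction shows that the EPTAS of \cite{SS} cannot be made fully polynomial.

\begin{theorem}[No FPTAS]\label{thm:fptas}
Unless $\mathsf P=\mathsf{NP}$, adaptive ProbeMax has no FPTAS, for either the value or the policy. This holds even when $N=n-1$ and all values and probabilities are ratios of polynomially bounded integers.
\end{theorem}

For fixed batch capacity, multiplicative approximation is possible, and its quality is governed by set packing.

\begin{theorem}[Fixed Capacity]\label{thm:fixedk}
For every fixed $k$, a policy for $\BP(T,k)$ with utility at least $\OPT/(2k+2)$ is computable in polynomial time. For every sufficiently large fixed $k$, no polynomial-time algorithm guarantees utility $13\,\OPT/k$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
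\end{theorem}

Both theorems are proved in Section~\ref{sec:approx-proofs}.

\section{Proofs of Hardness Results}

\subsection{Proof of Theorem~\ref{thm:probemax}: Adaptive ProbeMax}\label{sec:proof-probemax}

Fix a token game with parameters $\ell,r,g$. Let $\gamma=1/(200r)$, and let $J$ be the least integer with $J\geq g\ell+1$ and $2^J\geq(8/\gamma)^{g+2}$. For $a\in[g+1]$ and $s\in[r]$, set
\[
\lambda=2\cdot4^{-J},\qquad
\delta_a=8^a4^{-J}\lambda,\qquad
q_s=1-2s\gamma,\qquad
\tau_s=8Js,\qquad
N=\tau_r+2J.
\]
Then $J>g+2$, $\ \delta_a\leq\lambda\leq\gamma/20$, and $0.99\leq q_s\leq1-2\gamma$.

\paragraph{Anchors.}
For $0\leq i\leq\ell+1$, put $u_i=i/(\ell+1)$ and $\lambda_i=(1+u_i)\lambda$. Define the lines
\[
L_*(y)=1+\frac y2,\qquad
L_i(y)=1+\frac{3y}4+\frac{u_i}8(y-\lambda)-\frac{\lambda u_i^2}{16}.
\]
Each line gives an anchor type, $A_*$ or $A_i$, whose success probability is the slope of the line and whose initial potential is its root. The root of $L_*$ is $-2$. The roots of the $L_i$ lie in $[-4/3,0)$ and strictly increase with $i$. At $y=(1+u)\lambda$,
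\begin{equation}\label{eq:parabola}
L_i(y)=1+\frac{3y}4+\frac{\lambda}{16}\bigl(u^2-(u-u_i)^2\bigr).
\end{equation}
Hence the unique highest line is $L_0$ on $(0,\lambda]$, is $L_i$ at $\lambda_i$, and is $L_{\ell+1}$ on $[2\lambda,\infty)$. The upper envelope $\Gamma$ of all the lines satisfies
\begin{equation}\label{eq:envelope}
1+3y/4\leq\Gamma(y)\leq1+7y/8\qquad\text{for }y\geq0.
\end{equation}

\paragraph{Timers.}
A timer $b$ has an integer \emph{due time} $d_b$ and a \emph{label} $i\in\{0,\dots,\ell+1\}$. Its initial potential is
\[
y_0(b)=2^{-d_b}\mu_i,\qquad\text{where }\mu_i=(1+u_i-u_i^2/4)\lambda\in[\lambda,7\lambda/4].
\]
The $\mu_i$ are distinct, and a timer with a later due time is above one with an earlier due time.

Fix a round $s$. Its hub $h_s$ is a timer with due time $\tau_s-J$, label $\ell+1$, and success probability $q_s+\gamma$. To define its answers we use the following numbers for $a\in[g+1]$, suppressing their dependence on $s$:
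\[
\phi_a=1-\frac{q_s}{1-\delta_a},\qquad
z_0=3+\frac\lambda2,\qquad
z_a=\frac{z_{a-1}/2-1}{\phi_a}.
\]
We have $\gamma\leq\phi_a\leq1/100$, and $z/2-1\geq z/6$ for $z\geq3$. Therefore $16z_{a-1}\leq z_a\leq z_{a-1}/\gamma$, and in particular $1<4^az_a\leq2^J$.

Put $R_{s,g+1}=\{0\}$. For $a\in[g+1]$, \emph{group $(s,a)$} consists of one answer $b=(s,a,i)$ for each $i\in R_{s,a}$. This answer is a timer with label $i$ and due time
\begin{equation}\label{eq:due}
d_b=\tau_s+2J-\lceil\log_2(4^az_a)\rceil\in[\tau_s+J,\ \tau_s+2J).
\end{equation}
For $c\in[g+1]$, write $e_c(b)=2^{\tau_s+c}y_0(b)/z_c$. By \eqref{eq:due} and the growth of the $z_c$,
\begin{equation}\label{eq:e}
\delta_a\leq e_a(b)\leq4\delta_a,\qquad e_c(b)\geq8e_{c+1}(b)\quad\text{for }c\leq g.
\end{equation}
The success probability of $b$ is
\begin{equation}\label{eq:p}
p_b=\frac{q_s}{(1-\delta_a)(1-e_a(b))},
\qquad\text{so that}\qquad
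\frac{q_s}{1-\delta_a}\leq p_b\leq\frac{q_s}{1-5\delta_a}\leq q_s+\frac\gamma2.
\end{equation}

The due times in \eqref{eq:due} strictly decrease with $a$. So all initial potentials are distinct, and from bottom to top the types are
\[
h_1,\ \text{group }(1,g+1),\ \dots,\ \text{group }(1,1),\ h_2,\ \dots,\ \text{group }(r,1),\ \text{anchors}.
\]

\paragraph{The instance.}
Take the prizes and the threshold $\Theta$ from Section~\ref{sec:forward}, where now $m_0=h_1$. The types $A_1,\dots,A_\ell$ are \emph{scarce} and have one box each. Every other type has $N$ boxes. The budget is $N$.

Both $N$ and the number of types are polynomial. Each $z_a$ results from at most $g+1$ affine steps with coefficients of $O(J)$ bits, so all the data above have polynomial length. By Lemma~\ref{lem:forward}, the instance is computable in polynomial time.

We first identify the tight types. All times below are at most $N$.

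\begin{lemma}[Anchors and Timers]\label{lem:timers}
Anchors have constant potentials, and $A_*$ is tight whenever the level is an anchor. For a timer $m$ with due time $d$ and label $i$:
\begin{enumerate}
\item[(a)] $y_t(m)\geq2y_{t-1}(m)>0$ for all $t\geq1$.
\item[(b)] If $y_t(m)\leq4$, then only anchors are tight at $(t,m)$.
\item[(c)] $y_t(m)=2^ty_0(m)<\lambda$ for $t<d$, and $y_{d+j}(m)=\lambda/2+4^j(\lambda_i-\lambda/2)\leq4$ for $0\leq j\leq J$.
\item[(d)] $A_i$ is the only tight type at $(d,m)$. For $t\neq d$, no scarce type is tight at $(t,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:triangular} for an anchor involves only anchors. On $[-2,0]$ we have $L_*\geq0$, $\ L_*\geq L_j$ for all $j$, and $2(y+1-L_*(y))=y$. So constant potentials solve these equations, and $A_*$ is tight. It follows that at any potential $y>0$ the gain of an anchor is the value of its line.

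The anchor $A_0$ gives $\Phi_t(y)\leq2(y+1-L_0(y))=y/2$ for all real $y$, which proves (a). Since timers have positive potentials, their gains at $y>0$ are less than $y$. For $0<y\leq4$ we have $y\leq\Gamma(y)$ by \eqref{eq:envelope}, which proves (b).

Consequently $\Phi_t(y)=2(y+1-\Gamma(y))$ on $(0,4]$. By \eqref{eq:parabola},
\[
\Phi_t(y)=\frac y2\ \text{ on }(0,\lambda],\qquad
\Phi_t(\lambda_i)=\frac{\mu_i}2,\qquad
\Phi_t(y)=\frac y4+\frac{3\lambda}8\ \text{ on }[2\lambda,4].
\]
The sequence claimed in (c) is below $\lambda$ before time $d$. It equals $\mu_i/2$ at time $d-1$ and $\lambda_i$ at time $d$, and it lies in $[2\lambda,3+\lambda/2]$ for the next $J$ steps. It therefore satisfies \eqref{eq:bellman}, and (c) follows because $\Phi_t$ is injective.

Finally, $y_t(m)$ is below $\lambda$ for $t<d$, equals $\lambda_i$ at $t=d$, and is at least $2\lambda$ for all $t>d$ by (a). The unique best anchors in these cases are $A_0$, $A_i$, and $A_{\ell+1}$. Together with (b), this gives (d).
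\end{proof}

\begin{lemma}[Hubs]\label{lem:hubs}
For $t\leq\tau_s$, only anchors are tight at $(t,h_s)$. For $c\in[g+1]$, the tight types at $(\tau_s+c,h_s)$ are exactly the members of group $(s,c)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:timers}(b,c) gives the first claim and $y_{\tau_s}(h_s)=z_0$. We show by induction that $y_{\tau_s+c}(h_s)=z_c$, by evaluating \eqref{eq:triangular} at $t=\tau_s+c$ and $y=z_c$. Let $G=(1-\phi_c)z_c$, so that $G>q_sz_c$. Three kinds of types lie above $h_s$.

An anchor has gain at most $1+7z_c/8<0.99z_c<G$, because $z_c\geq48$. A timer of a later round has success probability below $q_s$ and positive potential, so its gain is also below $G$.

An answer $b$ in group $(s,a)$ has $t<d_b$, so $y_t(b)=z_c\,e_c(b)$ by Lemma~\ref{lem:timers}(c). Its gain is
\[
p_b\,z_c\,(1-e_c(b))^+=G\cdot\frac{(1-\delta_c)(1-e_c(b))^+}{(1-\delta_a)(1-e_a(b))}.
\]
For $a=c$ this is exactly $G$. Otherwise we use \eqref{eq:e}. The denominator is at least $1-5\delta_a$. The numerator is at most $1-8\delta_a$, since $\delta_c\geq8\delta_a$ if $c>a$, and $e_c(b)\geq8\delta_a$ if $c<a$. So the gain is below $G$.

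Thus the maximum in \eqref{eq:triangular} is $G$, attained exactly by group $(s,c)$. The left side of \eqref{eq:triangular} is $2(\phi_cz_c+1)=z_{c-1}$, as required.
\end{proof}

The next lemma controls all histories that stray from the intended schedule. It shows that tight probes can lead to a demand for a token only through the corresponding hub.

\begin{lemma}[Entering an Answer]\label{lem:entry}
Let $b$ be in group $(s,a)$ with $a\leq g$. Suppose that $b$ is above $m$ and is tight at $(t,m)$ for some $t<d_b$. Then $m=h_s$ and $t=\tau_s+a$.
\end{lemma}

\begin{proof}
The type $m$ is an answer of round $s$, a timer of an earlier round, or $h_s$. In the first case $t<d_m+J$ by \eqref{eq:due}. Then only anchors are tight by Lemma~\ref{lem:timers}(b,c), a contradiction. In the other two cases the answer $o=(s,g+1,0)$ lies strictly between $m$ and $b$.

Suppose $m$ belongs to an earlier round. Then $d_m<\tau_s-6J$ and $d_o\geq\tau_s+J$, so $y_0(o)/y_0(m)\leq2^{1-7J}<\delta_g$. By \eqref{eq:p},
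\[
\frac{p_b}{p_o}\leq\frac{1-8\delta_g}{1-5\delta_g}\leq1-3\delta_g.
\]
Hence $p_o(y_0(m)-y_0(o))>p_b\,y_0(m)$, and $o$ has a strictly larger gain than $b$ at $(0,m)$. By Lemma~\ref{lem:monotone}, $b$ is never tight at level $m$, again a contradiction.

So $m=h_s$. By Lemma~\ref{lem:hubs}, the only time up to $\tau_s+g+1$ at which $b$ is tight is $\tau_s+a$. At time $\tau_s+g+1$ the answer $o$ has a strictly larger gain than $b$, and Lemma~\ref{lem:monotone} excludes all later times.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
If the player has a winning strategy, then $\OPT=\Theta$.
\end{lemma}

\begin{proof}
We describe a policy that opens only tight types. It maintains a partial play of the token game that follows the winning strategy. The play is initially empty.

Suppose the search is at $(\tau_s+a,h_s)$ with $a\in[g]$. The policy first extends the play to $s-1$ rounds, using arbitrary requests and the strategy's replies for any missing rounds. Let $i$ be the strategy's reply if the next request is $R_{s,a}$. The policy opens type $(s,a,i)$, which is tight by Lemma~\ref{lem:hubs}. It appends this round to the play only if the box succeeds. This rule is well defined, because the play can have $s$ or more rounds only after the level has risen above $h_s$.

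In every other situation the policy opens a tight type that is not scarce, if there is one. By Lemma~\ref{lem:timers}, the only exception is at $(d_b,b)$ for an answer $b=(s,a,i)$ with $a\leq g$. There the policy opens the tight type $A_i$.

It remains to check that this box is still unopened. The level $b$ was entered by a tight probe before time $d_b$. By Lemma~\ref{lem:entry}, that probe was made at $(\tau_s+a,h_s)$, so $i$ is the token spent in round $s$ of the play. The search leaves $h_s$ at most once, so each round accounts for at most one probe of a scarce type. A winning strategy spends distinct tokens in distinct rounds. Hence the policy is feasible, and Lemma~\ref{lem:tight} applies.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
Every policy of utility $\Theta$ yields a winning strategy. The strategy runs in polynomial time given oracle access to the policy.
\end{lemma}

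\begin{proof}
Every sequence of successes and failures has positive probability. By Lemma~\ref{lem:tight}, the policy opens only tight types on every such sequence. The player simulates one run of the policy and chooses the outcomes herself. She ensures that, at the start of round $s$, exactly $\tau_s$ probes have been made and the level is $h_s$. For $s=1$ she reports $\tau_1$ failures.

Suppose the adversary names $R_{s,a}$. The player reports $a-1$ failures and then one success. By Lemma~\ref{lem:hubs}, the new level is an answer $b=(s,a,i)$ with $i\in R_{s,a}$. She reports failures through probe $d_b$. By Lemma~\ref{lem:timers}(d), probe $d_b$ opens $A_i$, and she spends token $i$. There is only one box of type $A_i$, so she has not spent this token before.

If $s<r$, she must now steer the run to $h_{s+1}$. She first reports failures through probe $\tau_s+5J$. Consider a time $t$ with $\tau_s+5J<t\leq\tau_s+6J$, and any answer $m$ of round $s$. Write $y=y_t(m)$. Lemma~\ref{lem:timers}(a,c) gives $y\geq2^{3J}\lambda\geq16$ and $y_t(h_{s+1})<\lambda<\gamma$. The gain of $h_{s+1}$ at $(t,m)$ is therefore at least
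\[
(q_{s+1}+\gamma)y-\gamma>(q_{s+1}+\gamma/2)\,y>1+7y/8.
\]
Every timer above $h_{s+1}$ has success probability at most $q_{s+1}+\gamma/2$. So $h_{s+1}$ has a strictly larger gain than these timers and, by \eqref{eq:envelope}, than every anchor. A tight type is thus either $h_{s+1}$ or an answer of round $s$ above $m$.

The player reports successes until the level is $h_{s+1}$. Round $s$ has at most $g\ell+1\leq J$ answers, so this happens by probe $\tau_s+6J$. She then reports failures through probe $\tau_{s+1}$.
\end{proof}

By Lemmas~\ref{lem:tight}, \ref{lem:complete}, and~\ref{lem:sound}, we have $\OPT\geq\Theta$ if and only if the player has a winning strategy. This proves Theorem~\ref{thm:probemax}.\qed

\subsection{Proof of Theorem~\ref{thm:bp}: Batched Pandora's Box}\label{sec:proof-bp}

Take a high-or-zero ProbeMax instance with budget $N$, and scale its rewards into $[0,1]$. We call its boxes \emph{original} and add boxes called \emph{carriers}. A reward is \emph{large} if it exceeds $1$.

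\emph{Finite $k\geq2$.}
Original boxes have cost zero. Add $(k-1)N$ high-or-zero carriers, each with cost $12$, success probability $1/2$, and prize $2^{k+3}$. Let $f(j)=2^{k+3}(1-2^{-j})-12j$. The increment $f(j)-f(j-1)=2^{k+3-j}-12$ is at least $4$ for $j\leq k-1$ and equals $-4$ for $j=k$. Set $T=f(k-1)-2>0$. Counting only large rewards, a batch with $j$ carriers has surplus $f(j)-T$. Call a batch \emph{regular} if it has exactly $k-1$ carriers, and hence at most one original box. Put $\rho=2^{1-k}$.

\emph{The case $k=\infty$.}
Set $T=30$. Add $N$ carriers with cost $12$, success probability $1/2$, and prize $64$. Give each original box cost $36$, and independently with probability $1/2$ replace its reward by $128$. Counting only large rewards, a batch of $j$ boxes of which $j'$ are original has surplus
\[
\bigl[64(1-2^{-j})-12j\bigr]+\bigl[64(1-2^{-j'})-24j'\bigr]-30.
\]
The first bracket is $24$ at $j=2$ and at most $20$ at other integers. The second is $8$ at $j'=1$ and at most $0$ at other integers. Call a batch \emph{regular} if it consists of one carrier and one original box. Put $\rho=1/4$.

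\emph{Optimal policies.}
In both cases, counting only large rewards, regular batches have surplus $2$ and all others have surplus at most $-2$. The remaining rewards add at most $1$. So irregular batches are overpriced, and an optimal policy opens only regular ones.

An optimal policy stops after a large reward. For finite $k$ no improvement is possible, and for $k=\infty$ the improvement is at most $64$ while a regular batch costs $78$. Before a large reward, it does not stop while carriers remain: stopping yields at most $1$, and opening one more regular batch yields at least $2$.

Hence an optimal policy opens $N$ regular batches unless a large reward appears first. Each regular batch avoids large rewards with probability $\rho$, independently of the original rewards. The behavior of the policy in the absence of large rewards is a ProbeMax policy with at most $N$ probes. If that policy has utility $u$, the batched policy has utility
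\[
2(1+\rho+\dots+\rho^{N-1})+\rho^Nu.
\]
Conversely, every ProbeMax policy gives a batched policy with this utility, by adding carriers to each probe. The two optima are therefore related by a known increasing affine map, and Theorem~\ref{thm:probemax} completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:policy}: Optimal policies}

Let $\mathcal L\in\PSPACE$ and fix an input length. The standard PSPACE-hardness proof for quantified formulas \cite{SM} constructs, in polynomial time, a quantified formula $\chi(x,w)$ with free variables $x$ and $w$ that holds exactly when the bit $w$ indicates whether $x\in\mathcal L$. The sentence $\forall x\,\exists w\,\chi(x,w)$ is true. Hence the ProbeMax instance built from it has $\OPT=\Theta$.

By Lemma~\ref{lem:sound}, any optimal policy for this instance gives a winning strategy. To decide a string $x$, name the requests that assign $x$ to the leading variables. Since the strategy wins, its next move sets $w$ correctly. The instance depends only on the length of $x$, which gives both conclusions for ProbeMax.

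By Section~\ref{sec:proof-bp}, an optimal batched policy gives an optimal ProbeMax policy when it is run with no large rewards and padded to $N$ probes. So both conclusions also hold for $\BP(T,k)$.\qed

\section{Proofs of Approximation Results}\label{sec:approx-proofs}

\subsection{Proof of Theorem~\ref{thm:fptas}: No FPTAS}

In Min Sum Vertex Cover we are given a graph on $[n]$ with edges $e_1,\dots,e_\ell$, and we seek a bijection $\sigma:[n]\to[n]$ minimizing $\sum_j\min_{i\in e_j}\sigma(i)$. This problem is NP-hard \cite{FLT}. Reversing the order shows that it is equivalent to maximizing the integer
\[
S(\sigma)=\sum_{j=1}^\ell\Bigl(\max_{i\in e_j}\sigma(i)-1\Bigr).
\]

Let $\rho=1/(100n^2(\ell+1)^2)$. Let $X$ take each value $1,\dots,\ell+1$ with probability $\rho$, and be zero otherwise. Define independent variables $X_1,\dots,X_n$ as follows. To obtain the law of $X_i$, start from that of $X$ and, for each edge $e_j\ni i$, move mass $\rho^2$ from each of $j-1$ and $j+1$ to $j$.

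Put $v_j=\E[\max\{j,X\}]$, which is strictly increasing in $j$, and put $e_0=e_{\ell+1}=\varnothing$. The second difference of $x\mapsto\max\{j,x\}$ is $1$ at $j$ and $0$ at other integers. Therefore
\[
\E[\max\{j,X_i\}]=v_j-\rho^2\,\mathbf 1\{i\in e_j\}\qquad\text{for }0\leq j\leq\ell+1.
\]

Box $i$ has reward $v_{X_i}$, and the budget is $n-1$. For a given policy, let $I$ be the box left closed and let $Y$ be the largest observed $X_i$. Conditioning on the history and applying the last identity shows that the utility is
\begin{equation}\label{eq:skip}
\E[v_Y]=\E\bigl[\max_iX_i\bigr]+\rho^2\Pr[I\in e_Y].
\end{equation}
The first term does not depend on the policy and is computable in polynomial time.

Let $\sigma(i)$ be the position at which the policy opens box $i$ when all the variables are zero, with the closed box in position $n$. Consider the event that $X_i=j\in[\ell]$ and all other variables are zero. On this event, $I\in e_Y$ requires $\sigma(i)<\max_{i'\in e_j}\sigma(i')$. Exactly $S(\sigma)$ pairs $(i,j)$ meet this condition. Conversely, for any $\sigma$ some policy achieves $I\in e_Y$ on all these events. It follows $\sigma$ until the first nonzero $X_i=j$, and then keeps an unopened endpoint of $e_j$ closed if there is one.

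We have $|\Pr[X_i=j]-\rho|\leq2\rho^2$ for $j\geq1$, and so $\Pr[X_i\neq0]\leq2(\ell+1)\rho$. Each of the $n\ell$ events above thus has probability within $3n(\ell+1)\rho^2$ of $\rho$, for a total error of at most $3\rho/100$. Two or more variables are nonzero with probability at most $2n^2(\ell+1)^2\rho^2=\rho/50$. In all remaining outcomes $e_Y=\varnothing$. Hence every policy has
\[
\Pr[I\in e_Y]\leq\rho\,(S(\sigma)+1/20),
\]
and for every $\sigma$ some policy has $\Pr[I\in e_Y]\geq\rho\,(S(\sigma)-1/20)$.

By \eqref{eq:skip}, an estimate of $\OPT$ within $\rho^3/4$ determines $\max_\sigma S(\sigma)$, and a policy within $\rho^3/4$ of optimal yields a maximizer. Since $\OPT\leq\ell+1$, an FPTAS would achieve this accuracy in polynomial time. All values and probabilities are multiples of $\rho^2$ and are at most $\ell+1$.\qed

\subsection{Proof of Theorem~\ref{thm:fixedk}: Fixed capacity}

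\emph{Algorithm.}
For a batch $B$ that is not overpriced, let $\sigma_B$ be the least nonnegative solution of $\E[(X_B-\sigma_B)^+]=K(B)$. Let $\kappa_B$ be distributed as $\min\{X_B,\sigma_B\}$, independently for different $B$. For a family $\mathcal F$ of such batches, put $F(\mathcal F)=\E[\max_{B\in\mathcal F}\kappa_B]$, with $F(\varnothing)=0$.

Dughmi et al.\ \cite[Theorem 3.2 and Appendix A]{DKLP} show that Weitzman's rule on a disjoint family $\mathcal F$ has utility $F(\mathcal F)$, and that some disjoint family has $F(\mathcal F)\geq\OPT/2$. The function $F$ is monotone, submodular, and computable in polynomial time, and its ground set has size $O(n^k)$. Disjoint families of sets of size at most $k$ form a $k$-system. The greedy algorithm therefore finds one with at least a $1/(k+1)$ fraction of the maximum of $F$ \cite{FNW,CCPV}.

\emph{Hardness.}
Lee, Svensson, and Thiery \cite{LST} prove that, for every $\eps>0$ and all sufficiently large $d$, no polynomial-time algorithm approximates $d$-Dimensional Matching within a factor $d/(12+\eps)$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$. We take $d=k-1$. The reduction is an additive version of the product gadget of \cite{DKLP}, with small success probabilities so that surpluses add up.

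Let the hypergraph have vertex set $[n]$, and put $Q=2^{n+2}$ and $\eta=(kQ)^{-4}$. Create a box of weight $2^i$ for each vertex $i$, and a box of weight $Q-\sum_{i\in e}2^i$ for each hyperedge $e$. The vertex weights sum to less than $Q/2$, and each hyperedge weight exceeds $Q/2$. So a batch has total weight $w(B)=Q$ exactly when it consists of one hyperedge and its $k-1$ vertices.

A box of weight $w$ is high-or-zero with prize $2/\eta^2$, success probability $\eta w$, and cost $2w/\eta+w^2-2Qw\geq0$. Set $T=Q^2-1/2$. By the Bonferroni inequalities, a feasible batch contains a success with probability
\[
\eta\,w(B)-\frac{\eta^2}2\Bigl(w(B)^2-\sum_{i\in B}w_i^2\Bigr)+\xi,
\qquad\text{where }0\leq\xi\leq\frac{(\eta kQ)^3}6.
\]
Its surplus is thus $1/2-(w(B)-Q)^2$ plus an error in $[0,1/(3kQ)]$. For large $k$, the surplus lies in $[0.5,0.501]$ if $w(B)=Q$, and it is negative otherwise.

All prizes are equal, so we may assume that a policy stops at its first success. Its utility is then the sum of the surpluses on its all-failure path, each weighted by the probability of reaching that batch. A policy of utility $u$ therefore exhibits a matching of size at least $u/0.501$. A matching of size $\nu\leq n$ gives utility at least $(1-\nu\eta Q)\nu/2\geq0.499\nu$. A $k/13$-approximation would thus approximate the matching within $1.01k/13$, which is less than $(k-1)/12.5$ for large $k$.\qed

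\paragraph{AI Disclosure.}
This paper, including its proofs, was produced by an AI model (Claude). It has not been independently verified.

\begin{thebibliography}{99}
\small
\bibitem{ASZ} S.~Agrawal, J.~Sethuraman, and X.~Zhang. On optimal ordering in the optimal stopping problem. \emph{EC}, 2020.
\bibitem{AN} A.~Asadpour and H.~Nazerzadeh. Maximizing stochastic monotone submodular functions. \emph{Management Science}, 2016.
\bibitem{BT} Z.~Barak and I.~Talgam-Cohen. Stochastic knapsack: Semi-adaptivity gaps and improved approximation. arXiv:2602.24042, 2026.
\bibitem{BEFF} B.~Berger, T.~Ezra, M.~Feldman, and F.~Fusco. Pandora's problem with deadlines. \emph{AAAI}, 2024.
\bibitem{BSZ} D.~Bradac, S.~Singla, and G.~Zuzic. (Near) optimal adaptivity gaps for stochastic multi-value probing. \emph{APPROX/RANDOM}, 2019.
\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM Journal on Computing}, 2011.
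\bibitem{CS} H.~Chade and L.~Smith. Simultaneous search. \emph{Econometrica}, 2006.
\bibitem{Chen} W.~Chen, W.~Hu, F.~Li, J.~Li, Y.~Liu, and P.~Lu. Combinatorial multi-armed bandit with general reward functions. \emph{NIPS}, 2016.
\bibitem{DGV} B.~Dean, M.~Goemans, and J.~Vondr\'ak. Approximating the stochastic knapsack problem: The benefit of adaptivity. \emph{FOCS}, 2004.
\bibitem{DKLP} S.~Dughmi, Y.~H.~Kalayci, V.~Livanos, and A.~Prasad. Batched Pandora's Box. arXiv:2609.04059, 2026.
\bibitem{FLT} U.~Feige, L.~Lov\'asz, and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 2004.
\bibitem{FNW} M.~Fisher, G.~Nemhauser, and L.~Wolsey. An analysis of approximations for maximizing submodular set functions II. \emph{Mathematical Programming Study}, 1978.
\bibitem{FLX} Hao Fu, Jian Li, and Pan Xu. A PTAS for a class of stochastic dynamic programs. \emph{ICALP}, 2018. arXiv:1805.07742.
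\bibitem{FLL} Hu Fu, Jiawei Li, and Daogao Liu. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. \emph{STOC}, 2023.
\bibitem{GNS} A.~Gupta, V.~Nagarajan, and S.~Singla. Adaptivity gaps for stochastic probing: Submodular and XOS functions. \emph{SODA}, 2017.
\bibitem{LST} E.~Lee, O.~Svensson, and T.~Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. arXiv:2409.17831, 2024.
\bibitem{PPSW} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. \emph{EC}, 2021.
\bibitem{QZZZ} S.~Qin, C.~Zhang, Y.~Zhang, and Z.~Zhu. A $1/2$-approximation for Pandora's problem with deadlines. arXiv:2610.13775, 2026.
\bibitem{SS} D.~Segev and S.~Singla. Efficient approximation schemes for stochastic probing and selection-stopping problems. arXiv:2007.13121. Preliminary version in \emph{EC}, 2021.
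\bibitem{SM} L.~Stockmeyer and A.~Meyer. Word problems requiring exponential time. \emph{STOC}, 1973.
\bibitem{TY} Y.~Teng and Z.~Yang. Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.
\bibitem{W} M.~Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 1979.
\end{thebibliography}

\appendix
\section{Additional Structural Details}

\subsection{Proof of Theorem~\ref{thm:revisions}: Few revisions suffice}\label{app:revisions}

Fix an optimal action in every state $(U,m)$, and call the resulting policy $\pi^\star$. A \emph{record} is an opening whose value strictly exceeds the incumbent. Let $q(U,m)$ be the probability that $\pi^\star$, started at $(U,m)$, sees no record.

Using the decision tree of $\pi^\star$ from $(U,m)$ in \eqref{eq:W} gives, for all $x\geq0$,
\begin{equation}\label{eq:subgradient}
W(U,x)\geq W(U,m)+q(U,m)(x-m).
\end{equation}
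So $q(U,m)$ is a subgradient of $W(U,\cdot)$ at $m$, and it is nondecreasing in $m$. If $\pi^\star$ opens $B$ at $(U,m)$ and $h=\Pr[X_B>m]$, then
\begin{equation}\label{eq:q}
q(U,m)=(1-h)\,q(U\setminus B,m)\leq(1-h)\,q(U\setminus B,m')\qquad\text{for all }m'\geq m.
\end{equation}
In particular, $q$ never decreases along a run.

\begin{lemma}[Number of Records]\label{lem:records}
If $q(U,m)>0$, the number $R$ of records seen from $(U,m)$ satisfies $\E[2^R]\leq1/q(U,m)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. If $\pi^\star$ stops, both sides equal $1$. Otherwise, by \eqref{eq:q}, every successor state has $1/q\leq(1-h)/q(U,m)$. The first opening is a record with probability $h$, so $\E[2^R]\leq(1+h)(1-h)/q(U,m)\leq1/q(U,m)$.
\end{proof}

\emph{The policy.}
Put $\delta=2^{-r/2}\leq1/2$, and call a state \emph{early} if $q<\delta$. The early states form a prefix of every run, and $\pi^\star$ does not stop in one. We simulate $\pi^\star$ and open the batches that it opens, but we do not always give it the true values.

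Suppose the simulated state $(U,m)$ is early and $\pi^\star$ opens $B$. Let $S$ be the set of support values $x$ of $X_B$ for which $(U\setminus B,\max\{m,x\})$ is not early. This set is upward closed, because $q$ is monotone in the incumbent. If $X_B\in S$, we give the simulation the true value. Otherwise we give it an independent sample of $X_B$ conditioned on lying outside $S$. Once the simulated state is not early, we always give it the true values. The simulated run has the same law as a run of $\pi^\star$.

We stop when $\pi^\star$ stops, or right after the $r$-th simulated record seen from a non-early state, whichever comes first.

Draw the independent samples in advance, one per state, and fix them. The early phase then follows a fixed list of batches until a true value crosses a threshold, so it is one plan. Afterwards, each stretch between simulated records is one plan. Our policy is therefore a mixture of $r$-revision policies, and it suffices to bound its expected utility.

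\emph{Loss from stopping.}
Apply Lemma~\ref{lem:records} at the first non-early state. The run is cut short with probability at most $2^{-r}/\delta=\delta$. Stopping at $(U,m)$ forfeits $W(U,m)-m\leq W(U,0)\leq\OPT$. The simulated utility is thus at least $(1-\delta)\OPT$.

\emph{Loss from the samples.}
The true and simulated payments agree. If a simulated record occurs at or after the opening made in the last early state, then the final simulated incumbent is a true reward, and nothing is lost. Nothing is lost either if there is no early state.

Call an early state $(U,m)$ with action $B$ \emph{critical} if $(U\setminus B,m)$ is not early. By the previous paragraph, a loss requires the simulation to visit a critical state and to see no record from there on. No successor of a critical state is early, so a run visits at most one. From it, the probability of no record is $q(U,m)<\delta$, and the loss is at most $m$. By \eqref{eq:subgradient},
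\[
\OPT\geq W(U,0)\geq W(U,m)-\delta m\geq(1-\delta)m,
\]
so $m\leq2\,\OPT$. The expected loss from the samples is therefore at most $2\delta\,\OPT$.

The mixture has utility at least $(1-3\delta)\OPT$, and so does some $r$-revision policy in it.\qed

\end{document}
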